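# A SHORT PROOF OF THE CROSSING NUMBER BOUND FOR COMPOSITE KNOTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Can a connected sum of knots be drawn with fewer crossings than its summands need separately? Write $c(K)$ for the crossing number of a knot $K$. Splicing two diagrams shows that $c(K_1\sharp K_2)\le c(K_1)+c(K_2)$, and an old conjecture says that nothing is ever saved. This is true for alternating knots ([5], [9], [12]) and for torus knots [1]. The first linear lower bound valid for all knots was found by Lackenby [8]. This paper gives a short proof of it.

**Theorem 1.1** (Lackenby). *For any oriented knots $K_1,\dots,K_n$ in $S^3$,*
$$\frac{c(K_1)+\dots+c(K_n)}{152}\ \le\ c(K_1\sharp\dots\sharp K_n)\ \le\ c(K_1)+\dots+c(K_n).$$

Qiu and Wang [10] have since lowered 152 to 16 by a more elaborate argument along the same lines. We do not recover their constant. Ito [3] has given a bound that depends on braid indices. A recent preprint of Kawauchi [6] claims the full conjecture by four-dimensional methods; we have not verified that argument and make no use of it.

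Here is an outline of the proof. We may take each $K_i$ to be prime. A minimal diagram of the sum $K$ divides $S^3$ into $4c(K)$ vertical prisms. Enclose the summands in disjoint balls whose boundaries meet the edges of the prisms as few times as possible. The balls meet each wall of a prism in rectangles, which may be very numerous, and at most one hexagon. The rectangles thicken to an $I$-bundle. An innermost annulus in the frontier of this bundle yields a copy of $K_i$ that passes between prisms only at hexagons. Together, these copies have at most six strands in each prism, and each strand can be drawn at a cost of six crossings.

The overall strategy is Lackenby's: normalise the decomposing surfaces, gather the parallel regions into an $I$-bundle, and use primality to route copies of the summands around it. Qiu and Wang also work with spheres and with a trivial $I$-bundle. Our cell structure is a variant of the standard one with four tetrahedra per crossing [13], to which the handle structure of [8] is essentially dual. Normalisation goes back to Kneser [7] and Haken [2], and exchanging pieces of a least weight surface is a standard device (see [4]).

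Two steps differ from the earlier proofs. First, both [8] and [10] enlarge the bundle to a generalised one and repeatedly remove parts of the manifold. We leave the bundle alone and examine a single annulus. Second, those papers count crossings by listing the normal discs and positioning each type in space. We need no such list, because we push each strand to the cheaper side of its disc. That the total is again 152 is an accident: it is $4\cdot 38$ in [8] and $4\cdot 36+8$ here.

Section 2 builds the cell structure, Section 3 normalises the spheres, Section 4 finds the copies of the summands, and Section 5 counts crossings. We work in the piecewise linear category and use the following classical facts. A 2-sphere in $S^3$ bounds a ball on each side. There is no projective plane in $S^3$. The non-trivial knots are exactly the finite, non-empty connected sums of prime knots [11].

## 2. A cell structure from a diagram

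In Sections 2 to 4, $K=K_1\sharp\dots\sharp K_n$, where $n\geq 1$ and each $K_i$ is prime, and in particular non-trivial. Let $D\subset S^2$ be a diagram of $K$ with $c=c(K)>0$ crossings, viewed as a connected 4-valent graph. No edge of $D$ is a loop, since a loop could be untwisted.

Choose a *centre* in each region of $D$, and join it to the midpoints of the surrounding edges by arcs meeting only at the centre. These arcs and $D$ divide $S^2$ into $4c$ quadrilaterals, called *tiles*, with $8c$ sides in all. The corners of a tile are a crossing, two distinct midpoints and a centre.

Regard $S^3$ as $S^2\times\mathbb R$ with two poles added, and call the second factor vertical. Place $K$ over $D$, with height $1$ at overcrossings, $-1$ at undercrossings and $0$ at midpoints, and with height varying linearly along each side. We use the following cell structure, in which vertical sets are closed up by adding the poles.

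* The *cells* are the balls $Q\times\mathbb R$, where $Q$ is a tile.
* The *walls* are the discs $\sigma\times\mathbb R$, where $\sigma$ is a side. If $\sigma$ lies in $D$, then $K$ cuts the wall into two *faces*. Otherwise the wall is a single face.
* The 1-skeleton consists of $K$ and the vertical lines through the corners of the tiles. The *vertices* are the poles and the points where $K$ meets these lines. From now on, *edges* are the arcs into which the vertices cut the 1-skeleton.

Each cell has two *plain* walls, which do not lie over $D$. It also has one *over-wall* and one *under-wall*, in which $K$ runs to an overcrossing and to an undercrossing respectively. A plain wall has three edges, two of them over a midpoint. An over-wall has a three-edged face above $K$ and a four-edged face below $K$, and two edges of the latter lie over the crossing. An under-wall is the same upside down.

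Fix an edge $e\subset K$ in an over-wall, and let $\ell$ be the vertical line through its end at height $0$. Then
$$T=(K-\operatorname{int}e)\cup\ell$$
is a tree containing every vertex. Call an edge *free* if it does not lie in $T$.

**Lemma 2.1.** *Every face has at most three free edges. In an over-wall or under-wall, only the four-edged face can have three.*

*Proof.* Each face of such a wall has an edge in $T$: its edge on $K$ or, if that edge is $e$, its edge on $\ell$. $\square$

## 3. Normal spheres

Let $a$ be an arc properly embedded in a 3-ball $B\subset S^3$. Joining its ends by an arc in $\partial B$ gives a knot, whose unoriented type we call the *type* of $(B,a)$. This is independent of the joining arc and is unchanged by a proper isotopy of $a$. Orientations do not affect crossing numbers, so we ignore them.

**Definition 3.1.** A *system* is a collection of disjoint 3-balls $B_1,\dots,B_n$ in $S^3-T$, with boundaries transverse to the edges and faces, such that $k_i=B_i\cap K$ is a single arc and $(B_i,k_i)$ has type $K_i$. Its *weight* is the number of points in which $F=\partial B_1\cup\dots\cup\partial B_n$ meets the 1-skeleton.

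Note that each $k_i$ lies in the interior of $e$. Systems exist. Indeed, the connected sum construction provides balls that meet $K$ in the required way. Since $T$ is an arc of $K$ with two arcs attached, an ambient isotopy preserving $K$ shrinks $T$ into a small neighbourhood of a point of $K$ outside these balls. Apply the inverse isotopy to the balls.

An *edge-compression* is an embedded disc $E$ whose boundary is divided into two arcs as follows. One is $E\cap F$. The other is the intersection of $E$ with the 1-skeleton, and lies in the interior of an edge.

**Lemma 3.2.** *A system of least weight has no edge-compression.*

*Proof.* Suppose that $E$ is one, meeting the 1-skeleton in the arc $s$. Both ends of $s$ lie on one sphere $\partial B_i$. If $s\subset K$, then $s=k_i$, and $E$ shows that $K_i$ is trivial. Otherwise $E$ misses $K\cup T$, and pushing $F$ across $E$ lowers the weight by two. $\square$

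**Lemma 3.3.** *There is a system of least weight such that*

(i) *$F$ meets the faces in arcs and the cells in discs;*

(ii) *each of these discs meets each edge at most once.*

*Proof.* Among systems of least weight, choose one that minimises the total number of components in which $F$ meets the faces.

No $\partial B_i$ lies in the interior of a cell, since it meets $K$. So if (i) fails, there is a disc $E$ with $E\cap F=\partial E$ that either lies in the interior of a face, or lies in the interior of a cell $\Delta$ and compresses $F\cap\Delta$. No sphere meets $K$ transversely in just one point, so $\partial E$ bounds a disc $E'\subset F$ missing $K$. The sphere $E\cup E'$ misses the connected set $K\cup T$, and hence bounds a ball missing it. The interior of this ball misses $F$, because every component of $F-E'$ meets $K$.

Push $E'$ across the ball to just beyond $E$. The weight cannot drop, so $E'$ met no edge. The move creates no intersections with faces, and it removes at least one closed curve. In the first case it removes $\partial E$, and in the second it removes a curve in $E'$, since $E'$ cannot lie in $\Delta$. This contradicts our choice.

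Suppose that (ii) fails in a cell $\Delta$. Choose a minimal subarc $s$ of an edge with both ends on one disc $P$ of $F\cap\Delta$. Any curve of $F\cap\partial\Delta$ other than $\partial P$ has both ends of $s$ on the same side. It therefore crosses $s$ an even number of times, and so, by minimality, not at all. Join the ends of $s$ by an arc properly embedded in $P$. The resulting loop lies on the boundary of one of the balls into which $F$ cuts $\Delta$. There it bounds an edge-compression, contrary to Lemma 3.2. $\square$

Fix such a system, and call the arcs and discs in (i) *normal*. By (ii), every normal arc joins two different free edges. Together with Lemma 2.1, this has two consequences.

First, *a normal disc has at most one arc in each face*, since two arcs would need four free edges.

Second, the arcs in a face form at most three parallel families. Consecutive arcs in a family cobound a rectangle. Every other complementary region meets $T$, except for a central hexagon when all three families are present. As the balls miss $T$, *they meet each wall in rectangles and at most one hexagon*.

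From now on, *rectangle* and *hexagon* refer only to regions lying in the balls. Their sides alternate between normal arcs and *segments*, by which we mean components of the intersection of the balls with the 1-skeleton. Each $k_i$ is a segment.

Mark an interior point on each of the three normal arcs of every hexagon. A *chord* is an arc properly embedded in a hexagon and joining two marked points. A *strand* is an arc properly embedded in a normal disc and joining two marked points.

## 4. An innermost annulus

The following proposition is the heart of the proof.

**Proposition 4.1.** *Each $B_i$ contains a knot $C_i$ of type $K_i$ that consists of one chord and some strands, no two of them in the same normal disc.*

*Proof.* Write $B=B_i$ and $k=k_i$, and let $p$ and $q$ be the ends of $k$.

*The bundle.* Let $R$ be a thin regular neighbourhood in $B$ of the union of its segments and rectangles. This is an $I$-bundle over a compact surface. Each segment is a fibre, and the associated $\partial I$-bundle is $H=R\cap\partial B$.

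The bundle is trivial. Otherwise its restriction to some simple closed curve would be a Möbius band properly embedded in $B$, and adding a disc in $\partial B$ would give a projective plane in $S^3$. Hence
$$\text{the two ends of any fibre lie in different components of } H. \tag{1}$$
The frontier of $R$ in $B$ consists of disjoint annuli. They are unions of fibres, they miss the 1-skeleton, and their boundary curves make up $\partial H$.

*The annulus.* A simple closed curve in $\partial B-K$ separates $p$ from $q$ exactly when its linking number with $K$ is odd. So if one boundary curve of a frontier annulus separates $p$ from $q$, then both do. Call such an annulus *meridional*. There is at least one, by (1) applied to $k$.

The boundary of a meridional annulus $V$ cuts $\partial B$ into an annulus $A(V)$ and two discs, containing $p$ and $q$ respectively. Choose $V$ so that $A=A(V)$ is minimal under inclusion. The union of $V$ and the two discs bounds a ball $B'\subset B$, which contains $k$.

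Any other frontier annulus $V'$ that meets $A$ lies outside $B'$, and so has both boundary curves in $A$. If one of them were essential in $A$, then $V'$ would be meridional, with $A(V')\subsetneq A$. Thus every curve of $\partial H$ in the interior of $A$ bounds a disc in $A$. Removing the interiors of these discs leaves a connected surface $Z\subset A$, which contains $\partial V$ and whose interior misses $\partial H$.

As $Z$ contains both ends of a fibre, (1) shows that it does not lie in $H$. Therefore the interior of $Z$ misses $H$. In particular, near $V$, the bundle $R$ lies on the same side of $V$ as $B'$.

*The type of a fibre.* A curve of $\partial V$ separates $p$ from $q$, so it cannot lie in the interior of a normal disc. Hence $V$ meets a face, necessarily in a hexagon. A component $f$ of this intersection is a fibre running alongside a segment $s$ of the hexagon. The strip between $f$ and $s$ lies in $R$, and hence in $B'$.

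Let $J$ be the type of $(B,f)$ and $J'$ the type of $(B',k)$. Write $B'=D^2\times I$, with $V=\partial D^2\times I$. The core of $B'$ is parallel to $f$, and $k$ is obtained from the core by tying in the knot $J'$. So $K_i$ is a connected sum of $J$ and $J'$.

Suppose that $J$ is trivial. Then $J'=K_i$, so replacing $B$ by $B'$ gives another system. This too has least weight, because $V$ misses the 1-skeleton. But the strip between $f$ and $s$ is an edge-compression for it, contrary to Lemma 3.2. So $J$ is non-trivial, and $J=K_i$ because $K_i$ is prime.

*The strands.* Join the ends of $f$ by a path in $Z$. This path misses the edges and the rectangles, so it meets faces only in normal arcs of hexagons. Thus the two normal arcs containing the ends of $f$ are connected by a sequence of such arcs in $\partial B$, with consecutive terms on a common normal disc.

Take a shortest such sequence. It uses no arc or disc twice, so joining its consecutive marked points by strands gives an embedded arc in $\partial B$. The chord joining the ends of this arc is properly isotopic to $f$. The arc and the chord therefore form a knot $C_i$ of type $J=K_i$. $\square$

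## 5. Proof of the main theorem

### 5.1. Reduction to prime summands

The upper bound in Theorem 1.1 comes from splicing diagrams. For the lower bound, discard the trivial summands and split the others into primes. This leaves $K$ unchanged and, by the upper bound, does not decrease $\sum c(K_i)$. If no summand remains, there is nothing to prove. Otherwise Sections 2 to 4 apply, and give a link $L=C_1\cup\dots\cup C_n$.

It suffices to draw $L$ with at most $152c$ crossings, since at least $c(K_i)$ crossings of any diagram of $L$ are self-crossings of $C_i$.

### 5.2. The position of the normal arcs

We are free to apply an ambient isotopy preserving the faces and edges, and to slide the marked points along their arcs. View each wall as a Euclidean strip $[0,1]\times\mathbb R$, so that its faces are convex.

Call a normal arc *bent* if its ends lie on the same vertical line. The bent arcs in a wall all join the same two edges, and so they are nested. If the wall has a hexagon, then exactly one of its three arcs is bent, namely the outermost bent arc.

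Make every arc that is not bent straight. In each hexagon, place the marked points of the two straight arcs on different vertical lines. Then make the bent arcs into nested chevrons, each formed of two straight pieces. Keep them very close to the vertical line containing their ends, and in particular closer than those two marked points. Place the third marked point at the tip of the outermost chevron. Finally, make each chord straight. It remains in its hexagon, which is a convex set with a thin triangle removed, because it comes no nearer to the vertical line than the tip does.

The *ray* of a marked point is the vertical half-line running down from it. By construction, the rays are disjoint, and a ray meets each normal arc at most once. Away from its initial point, it does so transversely.

### 5.3. Choosing a shadow for each strand

Consider a cell $\Delta=Q\times\mathbb R$. Each of its four walls has at most three marked points. The strands of $L$ in $\Delta$ lie in distinct normal discs, so their ends are distinct. Hence *there are at most six of them*.

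By Lemma 2.1, a ray in a plain wall or an over-wall stays in one face, while a ray in an under-wall runs through two. A normal disc has at most one arc in each face. So the boundary of a normal disc in $\Delta$ meets the rays in at most
$$3+3+3+2\cdot 3=15$$
points.

If the disc contains a strand, two of these points are the ends of the strand. They divide the boundary of the disc into two arcs, and one of these contains *at most six* of the remaining points, of which there are at most 13. Call this arc the *shadow* of the strand.

### 5.4. Counting the crossings

Each strand and its shadow cobound a subdisc of a normal disc, and the subdiscs in $\Delta$ are disjoint. Sliding along them, we may isotope the strands within $\Delta$, keeping $\partial\Delta$ fixed, to push-offs of their shadows. We use the following push-offs.

Identify $Q$ with the unit disc, with polar coordinates $(r,\theta)$, and let $z$ denote height. Fix a small $\varepsilon>0$ and a decreasing homeomorphism $\rho\colon\mathbb R\to(1-\varepsilon,1)$. Move each point $(\theta,z)$ of a shadow horizontally inwards to radius $\rho(z)$. Then join the ends of the moved arc back to their marked points by horizontal radial arcs.

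Now project vertically to $Q$. A moved shadow projects to the image of that shadow under the embedding
$$\partial Q\times\mathbb R\longrightarrow Q,\qquad (\theta,z)\longmapsto(\rho(z),\theta).$$
Apart from its endpoint on $\partial Q$, the radial arc at a marked point projects to the image of that point's ray under the same embedding. The shadows are disjoint, and so are the rays. Every crossing in the interior of $Q$ therefore comes from a point where the interior of a shadow crosses a ray. By Section 5.3, there are at most $6\cdot 6=36$ of these.

It remains to consider the sides of the tiles. Over a side, $L$ consists of at most three marked points, with distinct projections, and at most one chord joining two of them. The chord projects injectively. So the only possible crossing on that side is between the chord and the part of $L$ passing through the third marked point.

There are $4c$ tiles and $8c$ sides. The diagram of $L$ therefore has at most
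$$36\cdot 4c+8c=152\,c$$
crossings, and Theorem 1.1 follows. $\square$
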